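\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}
\newcommand{\C}{\mathcal C}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathcal E}
\newcommand{\fl}[1]{\lfloor #1\rfloor}
\newcommand{\cl}[1]{\lceil #1\rceil}

\begin{document}
\title{The second jump in the unlabelled speed of hereditary graph classes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the number of unlabelled graphs of order $n$ in a hereditary class is either at most $\exp(O(n^{1/2}))$ or, for all large $n$, at least the number of disjoint unions of complete bipartite graphs, which is $\exp\bigl((\frac32\zeta(3)^{1/3}+o(1))n^{2/3}\bigr)$. There are six minimal classes with the latter speed. No further gap occurs among stretched exponentials: the speed $\exp((c+o(1))n^\alpha)$ is attained for every $c>0$ and every $\frac23<\alpha<1$.
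\end{abstract}

\section{Introduction}

The number of partitions of $n$, which by Hardy and Ramanujan \cite{HR18} satisfies
\[
 p(n)\sim\frac1{4\sqrt3\,n}\,e^{\pi\sqrt{2n/3}},
\]
marks a threshold in the enumeration of graphs. A class $\C$ of finite simple graphs is \emph{hereditary} if it is closed under isomorphism and under taking induced subgraphs. Its \emph{unlabelled speed} $f_\C(n)$ is the number of its members of order $n$, up to isomorphism. When $\C$ consists of the finite induced subgraphs of one infinite graph, $f_\C$ is called the \emph{profile} of that graph. Macpherson \cite{Mac} showed that a profile is either polynomially bounded or eventually larger than $\exp(n^{1/2-\varepsilon})$. Balogh, Bollob\'as, Saks and S\'os \cite{BBSS} found the sharp form of this first jump: for every hereditary class,
\begin{equation}\label{eq:first}
 f_\C(n)\le n^{O(1)}\qquad\text{or}\qquad f_\C(n)\ge p(n)\ \text{ for all large }n.
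\end{equation}
See \cite{Cam,Kla,Pou} for surveys of such results.

Which speeds can occur after $p(n)$? For the number of orbits of an oligomorphic permutation group on $n$-sets, Macpherson \cite{Mac} conjectured that the only stretched exponents are $\frac12,\frac23,\frac34,\dots$. Braunfeld \cite{Bra} proved this, using the structure theory of $\omega$-categorical monadically stable structures. That theory does not cover general hereditary classes, since it already excludes the disjoint unions of paths. As far as we know, it has remained open whether there is any second jump for hereditary classes, or for profiles of arbitrary graphs. We show that there is one, locate it exactly, and determine all the stretched exponents that occur.

Consider the three classes of graphs in which every component with at least two vertices is
\begin{itemize}
\item[$\E_1$:] a complete bipartite graph;
\item[$\E_2$:] a tree of diameter at most three;
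\item[$\E_3$:] a path with at most one additional leaf attached to it.
\end{itemize}
Each has $\fl{k/2}$ connected members of order $k\ge2$. We call these classes, and the three classes formed by the complements of their members, the \emph{six extremal classes}. Their common speed $g(n)$ is given by
\[
 \sum_{n\ge0}g(n)z^n=\frac1{1-z}\prod_{k\ge2}\frac1{(1-z^k)^{\fl{k/2}}}
 =1+z+2z^2+3z^3+6z^4+9z^5+16z^6+\cdots,
\]
and by Lemma~\ref{lem:asym} below,
\begin{equation}\label{eq:g}
 \log g(n)=\beta_1n^{2/3}-\beta_2n^{1/3}+O(\log n),\quad\text{with }
 (\beta_1,\beta_2)=\Bigl(\frac{3\zeta(3)^{1/3}}2,\frac{\pi^2}{24\zeta(3)^{1/3}}\Bigr).
\end{equation}

\begin{thm}\label{thm:jump}
Every hereditary class $\C$ of graphs satisfies at least one of the following:
\begin{itemize}
\item[\rm(i)] $f_\C(n)\le\exp(O(n^{1/2}))$;
\item[\rm(ii)] $\C$ contains one of the six extremal classes;
\item[\rm(iii)] $\log f_\C(n)\ge\beta_1n^{2/3}+\beta_2n^{1/3}-O(\log n)$.
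\end{itemize}
In particular, either {\rm(i)} holds or $f_\C(n)\ge g(n)$ for all large $n$.
\end{thm}

No regularity of $f_\C$ is assumed, so a speed cannot oscillate across the gap either. The bound in (iii) is also best possible. Indeed, consider the graphs in which every component is a clique or a union of two cliques with one common vertex. This class has $\cl{k/2}$ connected members of order $k$, so it attains (iii) by Lemma~\ref{lem:asym}. It contains no extremal class, because it contains neither $K_{1,3}$ nor the four-cycle.

Beyond the exponent $\frac23$, graphs behave differently from oligomorphic groups.

\begin{thm}\label{thm:dense}
For every $\alpha\in(\frac23,1)$ and $c>0$, there is an infinite graph whose profile $f$ satisfies $\log f(n)\sim cn^\alpha$.
\end{thm}

Together with \eqref{eq:first} and \eqref{eq:g}, the two theorems give the following.

\begin{coro}
Let $0<\alpha<1$. A hereditary class of graphs with $\log f_\C(n)=n^{\alpha+o(1)}$ exists if and only if $\alpha=\frac12$ or $\alpha\ge\frac23$.
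\end{coro}

The proof of Theorem~\ref{thm:jump} isolates five families of infinite connected graphs, each with about $k/2$ or more connected subgraphs of order $k$. If $\C$ encodes arbitrarily many disjoint copies of one of them, we obtain (ii) or (iii). Otherwise the members of $\C$ are encoded by multisets of components, with boundedly many kinds of component of each order.

Several ingredients are borrowed. The reduction in Section~\ref{sec:red} adapts the distinguishing-number method of Balogh, Bollob\'as and Weinreich \cite{BBW1,BBW2} (see also \cite{ACFL}), which we apply after identifying twin vertices. Coloured paths are handled by the Morse--Hedlund theorem \cite{MH}. The words used for Theorem~\ref{thm:dense} are modelled on the constructions, due to Borho and Kraft and to Warfield, of algebras with prescribed Gelfand--Kirillov dimension. In that analogy Theorem~\ref{thm:jump} corresponds to Bergman's gap theorem; see \cite[Ch.~2]{KL}.

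Section~\ref{sec:asym} contains the asymptotic estimates, and Section~\ref{sec:obs} treats the five families. The structural reduction follows in Section~\ref{sec:red}. Theorems~\ref{thm:jump} and~\ref{thm:dense} are then proved in Sections~\ref{sec:jump} and~\ref{sec:dense}.

\textbf{Notations.} Subgraphs are always induced. A \emph{coloured graph} has its vertices coloured, not necessarily properly, from a fixed finite palette. Isomorphisms of coloured graphs preserve colours, and hereditary classes and speeds are defined accordingly. We write $mF$ for the disjoint union of $m$ copies of $F$. A vertex set is \emph{homogeneous} if it is a clique or an independent set. Implied constants may depend on the class.

\section{Asymptotics of multisets of components}\label{sec:asym}

Given $w_k$ kinds of component of order $k$, let $M_w(n)$ be the number of multisets of components of total order $n$. With $W(\tau):=\sum_{k\ge1}w_ke^{-k\tau}$, we have
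\begin{equation}\label{eq:Lambda}
 \Lambda(\tau):=\log\sum_{n\ge0}M_w(n)e^{-n\tau}=\sum_{j\ge1}\frac{W(j\tau)}j .
\end{equation}

\begin{lem}\label{lem:asym}
\begin{itemize}
\item[\rm(a)] If $w_k=O(1)$, then $M_w(n)\le\exp(O(n^{1/2}))$.
\item[\rm(b)] If $w_1\ge1$ and $W(t)\sim at^{-\lambda}$ as $t\to0^+$, where $a,\lambda>0$, then
\[
 \log M_w(n)\sim(1+\lambda^{-1})\bigl(a\lambda\zeta(\lambda+1)\bigr)^{1/(\lambda+1)}n^{\lambda/(\lambda+1)}.
\]
\item[\rm(c)] If $w_k=\cl{k/2}$ for all large $k$, then $\log M_w(n)=\beta_1n^{2/3}+\beta_2n^{1/3}+O(\log n)$. If $w_k=\fl{k/2}$ for all large $k$, the same holds with $-\beta_2$ in place of $\beta_2$.
\end{itemize}
\end{lem}

When $w_k=\cl{k/2}$ for every $k$, a more precise formula is due to Gordon and Houten \cite{GH}. Our proof of (c) is the usual saddle-point argument, with the tails bounded through the term $j=1$ of \eqref{eq:Lambda} as in \cite[\S4]{FHK}.

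\begin{proof}
In (a), $\Lambda(t)=O(1/t)$, and we take $t=n^{-1/2}$ in $M_w(n)\le e^{nt+\Lambda(t)}$.

In (b), dominated convergence gives $\Lambda(t)\sim At^{-\lambda}$ with $A=a\zeta(\lambda+1)$. For a series with nonnegative coefficients, the Tauberian theorem of Hardy and Ramanujan \cite{HR17} turns this into
\[
 \log\sum_{i\le n}M_w(i)\sim(1+\lambda^{-1})(A\lambda)^{1/(\lambda+1)}n^{\lambda/(\lambda+1)}.
\]
Since $w_1\ge1$, the sequence $M_w$ is nondecreasing, and (b) follows.

In (c), $W(t)=\frac1{2t^2}\pm\frac1{4t}+O(1)$ for $t\le1$, and $W(t)=O(e^{-t})$ for $t\ge1$. Splitting \eqref{eq:Lambda} at $j=1/t$ gives
\begin{equation}\label{eq:Lexp}
 \Lambda(t)=\frac{\zeta(3)}{2t^2}\pm\frac{\pi^2}{24t}+O\Bigl(\log\frac1t\Bigr)\qquad(t\to0^+).
\end{equation}
Termwise differentiation of \eqref{eq:Lambda} gives $|\Lambda^{(r)}(t+i\theta)|\le|\Lambda^{(r)}(t)|\asymp t^{-r-2}$ for $r=1,2,3$. Hence the minimizer $\rho$ of $nt+\Lambda(t)$ satisfies $\rho\asymp n^{-1/3}$. For $|\theta|\le\pi$,
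\[
 \Lambda(\rho)-\operatorname{Re}\Lambda(\rho+i\theta)
 \ge\sum_{1/\rho\le k\le3/\rho}w_ke^{-k\rho}(1-\cos k\theta)
 \gg\rho^{-2}\min\{1,\theta^2/\rho^2\}.
\]
Here we use $k|\theta|\le6<2\pi$ when $|\theta|\le2\rho$, and $|\sum\cos k\theta|\le\pi/(2\rho)$ otherwise. Thus the range $|\theta|>\rho^{9/5}$ is negligible in Cauchy's integral on $|z|=e^{-\rho}$. In the remaining range, the cubic error in the Taylor expansion of $\Lambda$ is $O(\rho^{2/5})$. Therefore
\[
 M_w(n)\sim\frac{e^{n\rho+\Lambda(\rho)}}{\sqrt{2\pi\Lambda''(\rho)}}.
\]
For $t=y(\zeta(3)/n)^{1/3}$ with $y\asymp1$, \eqref{eq:Lexp} yields
\[
 nt+\Lambda(t)=\zeta(3)^{1/3}n^{2/3}\Bigl(y+\frac1{2y^2}\Bigr)\pm\frac{\beta_2n^{1/3}}y+O(\log n).
\]
As $y+\frac1{2y^2}-\frac32\asymp(y-1)^2$, the minimum is $\beta_1n^{2/3}\pm\beta_2n^{1/3}+O(\log n)$.
\end{proof}

\section{Connected subgraphs of five infinite families}\label{sec:obs}

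\subsection{Twins and derived classes}

Two vertices of a coloured graph are \emph{twins} if they have the same colour and every third vertex is adjacent to both or to neither. Equivalently, their transposition is an automorphism. Thus the vertices split into \emph{twin classes}. Each class is homogeneous, and between two classes there are either all edges or none. A subset of a twin class is a \emph{twin set}. The \emph{twin degree} of the graph is the largest number of other twin classes adjacent to one twin class. Twins remain twins in a subgraph, so passing to a subgraph does not increase the twin degree.

Let $P$ be a finite graph, whose vertices we call \emph{pins}, and take the subsets of $V(P)$ as the palette. Let $R$ be a symmetric $\{0,1\}$-valued function on pairs of colours. To \emph{flip} a coloured graph by $R$ is to reverse the adjacency of every two distinct vertices whose colours have $R$-value $1$.

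Given a coloured graph $H$, flip it by $R$, add a disjoint copy of $P$, join each vertex of $H$ to the pins in its colour, and forget the colours. The \emph{derived class} $\C^{P,R}$ consists of those $H$ for which the resulting graph lies in $\C$. It is hereditary. Since $H$ can be recovered from the resulting graph once the pins are located,
\begin{equation}\label{eq:pin}
 f_\C(n)\ge n^{-|P|}f_{\C^{P,R}}(n-|P|).
\end{equation}

A connected coloured graph $K$, finite or infinite, is \emph{repeatable} in a hereditary class $\D$ if $mF\in\D$ for every finite subgraph $F$ of $K$ and every $m$. In that case $\D$ contains all finite disjoint unions of finite subgraphs of $K$. Let $c_k(K)$ be the number of connected subgraphs of $K$ of order $k$, up to isomorphism of coloured graphs. We call $K$ \emph{rich} if $c_k(K)\ge\cl{k/2}$ for all large $k$.

\subsection{The obstructions}

Two sequences $(a_j)$ and $(b_j)$ of vertices, all distinct, are \emph{matched} if $a_ib_j$ is an edge exactly when $i=j$, or exactly when $i\ne j$. An \emph{obstruction} is a countable coloured graph of one of the following types.

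\begin{itemize}
\item A \emph{fan} consists of two infinite matched sequences $(a_j)$ and $(b_j)$, each homogeneous, and a vertex $x$ adjacent to all the $a_j$ and to all or none of the $b_j$.
\item A \emph{broom} consists of an infinite twin set $B$ and a one-way infinite path $y_1y_2\cdots$. The vertex $y_1$ is adjacent to $B$, and the other $y_i$ are not.
\item A \emph{dumbbell} is a connected graph consisting of two disjoint infinite twin sets $B,B'$, whose union is not a twin set, and finitely many other vertices.
\item A \emph{thorn} consists of a two-way infinite path $(u_i)_{i\in\mathbb Z}$ and a vertex $z$ whose neighbourhood satisfies $u_0\in N(z)\subseteq\{u_0,u_1,u_2\}$.
\item An \emph{aperiodic path} is a two-way infinite path whose sequence of colours is not periodic.
\end{itemize}

Let $E_1$ be the complete bipartite graph with two infinite sides. Let $E_2$ be an edge with infinitely many leaves at each end, and let $E_3$ be a two-way infinite path with one leaf attached. The finite disjoint unions of finite subgraphs of $E_i$ form the class $\E_i$.

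\begin{prop}\label{prop:rich}
Every obstruction is rich or contains a monochromatic copy of $E_1$, $E_2$ or $E_3$.
\end{prop}

\begin{proof}
Let $k$ be large. We exhibit connected subgraphs of order $k$ in each case.

\paragraph{Fans.} We ignore the colours. For $p\ge q\ge0$ with $p+q=k-1$, let $F_{p,q}$ be the subgraph on $x,a_1,\dots,a_p,b_1,\dots,b_q$. These are $\cl{k/2}$ connected graphs. The vertices $a_{q+1},\dots,a_p$ are twins. For $j\le q$, the vertex $b_j$ distinguishes $a_j$ from every other $a_i$, and $a_j$ distinguishes $b_j$ from every other $b_i$. So the largest twin class has size $p-q$ or $p-q+1$ if $p>q$, and size $1$ or $2$ if $p=q$.

The parity of $p-q$ is fixed. Hence the only possible isomorphism is between $F_{p,p}$ and $F_{p+1,p-1}$, and it requires twins $a_i,b_j$ in $F_{p,p}$. Compare the adjacencies of these twins to $x$, $a_l$ and $b_l$, where $l\notin\{i,j\}$. It follows that $x$ is adjacent to all other vertices of the fan, and that the fan without $x$ is a perfect matching or the complement of one. But then the number of edges of $F_{p,q}$ determines $q$. Thus fans are rich.

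\paragraph{Brooms.} For $2\le p\le k-2$, take $p$ vertices of $B$ together with $y_1,\dots,y_{k-p}$. The maximum degree is $p+1$, so $c_k\ge k-3$.

\paragraph{Dumbbells.} Let $y_1,\dots,y_\ell$, where $\ell\ge0$, be the interior vertices of a shortest path from $B$ to $B'$. List them in this order, followed by the vertices of $B'$. For $1\le p\le k-1$, let $F_p$ consist of $p$ vertices of $B$ and the first $k-p$ vertices of the list. It is connected. In each of the following three cases, $c_k\ge k-O(1)$.
\begin{itemize}
\item The colours of $B$ and $B'$ differ. For $p\le k-\ell$, the number of vertices of $F_p$ with the colour of $B$ determines $p$.
\item One of the two sets, say $B$, is a clique and the other is independent. Then $F_p$ has clique number $p+1$.
\item The colours agree, and either $\ell=0$ and both sets are cliques, or $\ell=1$ and both are independent. Since $B\cup B'$ is not a twin set, some further vertex $z$ is adjacent to just one of them, say $B$. For $p\le k-\ell-1$, replace one vertex of $B'$ in $F_p$ by $z$. The result is connected, and its number of edges is $p$ plus a quantity independent of $p$.
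\end{itemize}
In the remaining cases, $B$ and $B'$ have the same colour.
\begin{itemize}
\item If both are cliques, then $\ell\ge1$. For $(k-\ell)/2\le p\le k-1$, the graph $F_p$ has clique number $p+1$. Thus $c_k\ge\fl{(k+\ell)/2}\ge\cl{k/2}$.
\item If both are independent and $\ell=0$, they form a monochromatic $E_1$.
\item If both are independent and $\ell\ge2$, then $F_p$ has maximum degree $p+1$ for $(k-\ell)/2\le p\le k-2$. This gives $\fl{(k+\ell)/2}-1$ graphs, which suffices when $\ell\ge3$. When $\ell=2$ we have a copy of $E_2$. If it is not monochromatic, we may assume by symmetry that $y_2$ and $B$ differ in colour. The stars $F_{k-2}$ and $F_{k-1}$ are then not isomorphic, and $c_k\ge\fl{k/2}+1$.
\end{itemize}

\paragraph{Thorns.} Let $r\in\{0,1,2\}$ be the largest index with $u_r\in N(z)$. For $i\ge j\ge0$ with $i+j=k-r-2$, take the subgraph on $z,u_{-i},\dots,u_{r+j}$. These $\fl{(k-r)/2}$ graphs are pairwise non-isomorphic. Indeed, for $r=0$ they consist of three paths of lengths $1,i,j$ with a common end. For $r\ge1$, deleting the vertices that lie on cycles leaves paths of orders $i$ and $j$.

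If $r=1$, the path of order $k$ is one more subgraph, and $c_k\ge\cl{k/2}$. If $r=2$, that path and the subgraph on $z,u_{3-k},\dots,u_1$ are two more, since each has fewer than four vertices on cycles. So $c_k\ge\fl{k/2}+1$.

If $r=0$, the thorn is a copy of $E_3$. Suppose it is not monochromatic. Exactly one of our $\fl{k/2}$ graphs is a path, so it suffices to find two non-isomorphic coloured paths for odd $k$. If two of the $u_i$ differ in colour, take paths centred at them. Otherwise take one path avoiding $z$ and one ending at $z$.

\paragraph{Aperiodic paths.} The Morse--Hedlund theorem \cite{MH} states that a two-way infinite word which is not periodic has at least $k+1$ distinct factors of each length $k$. A coloured path can be read in at most two ways, so $c_k\ge(k+1)/2$.
\end{proof}

\begin{coro}\label{cor:lower}
If an obstruction is repeatable in some derived class of $\C$, then {\rm(ii)} or {\rm(iii)} of Theorem~\ref{thm:jump} holds.
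\end{coro}

\begin{proof}
A rich obstruction gives (iii), by \eqref{eq:pin} and Lemma~\ref{lem:asym}(c). Otherwise a monochromatic $E_i$ is repeatable. On graphs of that one colour, the flip is either the identity or complementation. Deleting the pins gives (ii).
\end{proof}

\section{Reduction to bounded twin degree}\label{sec:red}

\subsection{Ladders}

A \emph{ladder} of length $m$ consists of distinct vertices $a_1,\dots,a_m,b_1,\dots,b_m$ such that $a_ib_j$ is an edge when $i<j$ and a non-edge when $i>j$. Other adjacencies are unrestricted. The next two lemmas are standard; for the second, compare \cite{DOOV}.

\begin{lem}\label{lem:ladder}
If the graphs in $\C$ contain arbitrarily long ladders, then $(n+1)f_\C(n+1)\ge2^n$ for all $n$.
\end{lem}

\begin{proof}
By Ramsey's theorem there is a ladder, indexed by $0,\dots,n+1$, in which the $a_i$ form a homogeneous set. For each $1\le i\le n$, choose one of $a_i$ and $b_i$. Add the marked vertex $a_0$ if the $a_i$ are independent, and $a_{n+1}$ otherwise. Adjacency to the marked vertex separates the chosen $a$'s from the chosen $b$'s. The numbers of $b$-neighbours of the $a$'s then determine the sequence of choices. So we obtain $2^n$ non-isomorphic marked graphs of order $n+1$.
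\end{proof}

\begin{lem}\label{lem:match}
Suppose the ladders in $\C$ have bounded length. For every $m$ there is $m'$ with the following property. Let $U,X$ be disjoint vertex sets of a graph in $\C$, where $|U|\ge m'$ and the vertices of $U$ have pairwise distinct neighbourhoods in $X$. Then there are matched sequences $a_1,\dots,a_m\in U$ and $b_1,\dots,b_m\in X$.
\end{lem}

\begin{proof}
Choose $b_1\in X$ that splits $U$ into two nonempty parts, its neighbours and its non-neighbours. Choose $a_1$ in a smallest part and repeat within the other part. This gives at least $\fl{\log_2m'}$ disjoint pairs. Each $b_j$ has the same adjacency to all $a_i$ with $i>j$, and the opposite adjacency to $a_j$. By Ramsey's theorem, on a long subsequence the adjacency of $a_i$ and $b_j$ depends only on whether $i<j$, $i=j$ or $i>j$. The last two values differ. The first and last agree, since otherwise we would have a long ladder, possibly in reverse order.
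\end{proof}

\subsection{Spreads and fans}

An \emph{$m$-spread} in a graph $G$ consists of disjoint vertex sets $X,U_1,\dots,U_m$ such that
\begin{itemize}
\item each $U_i$ has $m$ vertices, no two of which are twins in $G$;
\item two vertices of $\bigcup_iU_i$ have the same neighbours in $X$ if and only if they lie in the same $U_i$.
\end{itemize}

\begin{prop}\label{prop:fan}
Suppose the ladders in $\C$ have bounded length, and for every $m$ some graph in $\C$ has an $m$-spread. Then a fan is repeatable in some derived class of $\C$.
\end{prop}

\begin{proof}
Fix a large $m$. Choose $m_1,m_2,m_3,m_4$ in turn, each sufficiently large in terms of the preceding numbers, and take an $m_4$-spread in a graph $G\in\C$.

Apply Lemma~\ref{lem:match} to $X$ and one representative of each $U_i$. After renumbering, we obtain $x_1,\dots,x_{m_1}\in X$ matched with the representatives of $U_1,\dots,U_{m_1}$. Shrink each of these $U_i$ to a large homogeneous subset. Its vertices are not twins, so they have pairwise distinct neighbourhoods outside this subset. Lemma~\ref{lem:match} now gives matched sequences $(a_{ij})_{j\le m_3}$ and $(b_{ij})_{j\le m_3}$ with $a_{ij}\in U_i$.

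For fixed $i$ the pairs $\{a_{ij},b_{ij}\}$ are disjoint. We can therefore greedily retain $m_2$ pairs for each $i$, so that all retained pairs are disjoint from each other and from $\{x_1,\dots,x_{m_1}\}$. The $i$th \emph{block} consists of $x_i$ and the pairs retained for $i$. Each of its vertices carries one of the letters $x,a,b$.

We next thin out the pairs in each block, keeping $m$ of them in the end.
\begin{itemize}
\item By Ramsey's theorem, make $\{b_{ij}\}_j$ homogeneous for each $i$.
\item By the pigeonhole principle, make the adjacency of $x_{i'}$ to $b_{ij}$ independent of $j$, for all $i,i'$.
\item By the bipartite Ramsey theorem, applied once for each $i<i'$, make the four adjacencies between $a_{ij},b_{ij}$ and $a_{i'j'},b_{i'j'}$ independent of $j$ and $j'$.
\end{itemize}
Finally, apply Ramsey's theorem to the $m_1$ blocks. We obtain $m+1$ blocks, isomorphic as lettered graphs, and a function $R$ on ordered pairs of letters with the following property. A vertex with letter $y$ and a vertex with letter $z$ in a later block have adjacency $R(y,z)$. The function $R$ is symmetric, since $R(y,z)\ne R(z,y)$ would produce a ladder of length $m+1$.

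Take one vertex of each letter in the first block as pins, and discard the rest of that block. A vertex with letter $y$ in another block then has the row $R(y,\cdot)$ as its colour. By symmetry, $R(y,z)$ depends only on the rows of $y$ and $z$. Hence $R$ defines a symmetric function on the colours that occur, and we extend it by zero.

Flipping by $R$ removes all edges between the $m$ remaining blocks. Within a block, the two sequences stay homogeneous and matched. The adjacency of $x_i$ to $a_{ij}$ was opposite to $R(x,a)$, so $x_i$ is now adjacent to every $a_{ij}$. Thus $\C^{P,R}$ contains $m$ disjoint copies of the subgraph $F_{m,m}$ of a fan whose colours depend only on the letters. There are finitely many possibilities for $P$, $R$ and this fan. One of them occurs for infinitely many $m$, and that fan is repeatable.
\end{proof}

\subsection{Graphs without large spreads}

\begin{prop}\label{prop:sparse}
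Suppose that, for some $m$, no graph in $\C$ has an $m$-spread. Then there are finitely many hereditary classes $\D_1,\dots,\D_h$, each of bounded twin degree and contained in a derived class of $\C$, such that
\[
 f_\C(n)\le n^{O(1)}\sum_{l\le h}\ \sum_{0\le i\le n}f_{\D_l}(i).
\]
\end{prop}

\begin{proof}
Let $G\in\C$, and let $Y$ contain one vertex from each twin class of $G$. For $S\subseteq Y$, the \emph{cells} of $S$ are the classes of vertices of $Y\setminus S$ with the same neighbours in $S$. Put $t_j:=4^{m-j}m$. Choose the largest $j\le m$ for which some $S\subseteq Y$ with $|S|\le j$ has $j$ distinct cells $U_1,\dots,U_j$ of size at least $t_j$. The value $j=0$ qualifies, and $j<m$ by hypothesis. Write $t:=t_{j+1}$, so that $|U_i|\ge4t$.

By maximality, every other cell of $S$ has fewer than $t$ vertices. Moreover, in each $U_i\setminus\{v\}$, a vertex $v\in Y\setminus S$ has fewer than $t$ neighbours or fewer than $t$ non-neighbours. Otherwise $S\cup\{v\}$ would have $j+1$ cells of size at least $t$. We call $v$ \emph{sparse} or \emph{dense} to $U_i$ accordingly; the two cases exclude each other.

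Let $U,U'$ be among the $U_i$, possibly equal. There cannot be both $2t$ vertices of $U$ dense to $U'$ and $2t$ vertices of $U'$ sparse to $U$. Indeed, these sets would be disjoint, and their $4t^2$ pairs would include fewer than $2t^2$ non-edges and fewer than $2t^2$ edges. The same holds with $U$ and $U'$ interchanged. Since $|U|,|U'|\ge4t$, one of two cases occurs:
\begin{itemize}
\item in each of $U,U'$, fewer than $2t$ vertices are sparse to the other; we set $R(U,U'):=1$;
\item in each of $U,U'$, fewer than $2t$ vertices are dense to the other; we set $R(U,U'):=0$.
\end{itemize}
In both cases we call these few vertices exceptional.

Let $P$ be the subgraph on $S$, the cells other than the $U_i$, and all exceptional vertices. Its order is bounded in terms of $m$. Colour the vertices outside $P$ by their neighbourhoods in $P$. The colour of a vertex in $Y\setminus P$ determines its cell, so $R$ defines a symmetric function on these colours, which we extend by zero. After flipping by $R$, the subgraph on $Y\setminus P$ has maximum degree at most $\Delta:=mt_0$.

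Let $H$ be the flipped coloured graph on the union of the twin classes of $G$ represented in $Y\setminus P$. Then $H\in\C^{P,R}$. Twins of $G$ in this union receive the same colour and remain twins after the flip. So $H$ has twin degree at most $\Delta$.

To recover $G$ from $P$, $R$ and $H$, it suffices to know, for each pin, the size of its twin class and whether that class is a clique. This leaves at most $(2n)^{|P|}$ possibilities. There are finitely many pairs $(P,R)$ up to isomorphism. For each of them, take the class of members of $\C^{P,R}$ with twin degree at most $\Delta$.
\end{proof}

\section{The jump: proof of Theorem~\ref{thm:jump}}\label{sec:jump}

It remains to show that, for bounded twin degree, the obstructions account for all growth beyond $\exp(O(n^{1/2}))$.

\begin{prop}\label{prop:small}
Let $\D$ be a hereditary class of coloured graphs of twin degree at most $\Delta$, in which no obstruction is repeatable. Then $f_\D(n)\le\exp(O(n^{1/2}))$.
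\end{prop}

We fix such a class $\D$ in the next three subsections. Repeatability refers to $\D$.

\subsection{Finite forms of the obstructions}

A \emph{$t$-broom} is defined like a broom, with $|B|=t$ and the path $y_1\cdots y_t$. A \emph{$t$-dumbbell} has $|B|=|B'|=t$. A \emph{$t$-thorn} has the path $u_{-t}\cdots u_t$.

\begin{lem}\label{lem:finite}
There are integers $t_1,t_2,t_3,t_4\ge2$ and $N\ge1$, with $t_2\ge t_1$ and $t_4\ge N$, such that none of the following is repeatable:
\begin{itemize}
\item[\rm(1)] a $t_1$-broom;
\item[\rm(2)] a $t_2$-dumbbell with at most $t_1$ vertices outside $B\cup B'$;
\item[\rm(3)] a $t_3$-thorn;
\item[\rm(4)] a path with colours $\omega_{-t_4},\dots,\omega_{t_4}$, where $\omega_0\ne\omega_N$.
\end{itemize}
\end{lem}

\begin{proof}
For each $t$ there are finitely many $t$-brooms, and truncating a repeatable one gives a repeatable one. If there were a repeatable $t$-broom for every $t$, K\H{o}nig's lemma would give a repeatable broom. This proves (1), and (3) follows in the same way.

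For $t\ge2$, a $t$-dumbbell with at most $t_1$ other vertices is the truncation of one of finitely many infinite dumbbells. None of these is repeatable, which gives (2).

For (4), let $\Omega$ be the set of two-way infinite words whose coloured paths are repeatable. It is compact and shift-invariant, and all its members are periodic. We claim that it is finite. Otherwise, for every $k$, two members of $\Omega$ agree in positions $-k,\dots,-1$ and differ in position $0$. (If this failed for some $k$, then $k$ consecutive letters would determine all later letters, and hence the whole periodic word.) Passing to a limit gives two members of $\Omega$ that agree in all negative positions and differ at $0$. This is impossible for periodic words.

Let $N$ be a common period of the members of $\Omega$, with $N=1$ if $\Omega$ is empty. If (4) failed for every $t_4\ge N$, K\H{o}nig's lemma would give $\omega\in\Omega$ with $\omega_0\ne\omega_N$.
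\end{proof}

Fix $s$ at least as large as the orders of all the graphs in Lemma~\ref{lem:finite}. Call a member of $\D$ \emph{tame} if all its connected subgraphs of order at most $s$ are repeatable. A tame graph contains none of the graphs (1)--(4).

\subsection{The number of tame components}

\begin{lem}\label{lem:tame}
The number of connected tame graphs of order $k$ is bounded independently of $k$.
\end{lem}

\begin{proof}
Let $H$ be connected and tame. We may assume that its order $k$ is large.

\paragraph{Graphs with a large twin class.} Suppose $H$ has a twin class $B$ with $|B|\ge t_2$. Every vertex is at distance less than $t_1$ from $B$, since otherwise a shortest path would give a $t_1$-broom. Hence $H$ has at most $(\Delta+1)^{t_1}$ twin classes.

Suppose another class $B'$ had at least $t_2$ vertices. Take $t_2$ vertices from each of $B$ and $B'$, and the interior of a shortest path between them. If the $2t_2$ chosen vertices form a twin set in this subgraph, add a vertex adjacent to exactly one of $B$ and $B'$. Such a vertex exists because $B$ and $B'$ are distinct twin classes of $H$. The result is a graph of type (2), a contradiction.

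Thus $H-B$ has bounded order. As $B$ is a twin set, there are boundedly many such $H$ of order $k$.

\paragraph{Graphs with only small twin classes.} Now $H$ has maximum degree less than $D:=(\Delta+1)t_2$. Since $k$ is large, $H$ has a shortest path $v_0\cdots v_L$ with $L=4t_3+4$. The neighbours on this path of any outside vertex lie within three consecutive positions. As there is no $t_3$-thorn, $v_i$ has degree two for $t_3+2\le i\le L-t_3$.

In the subgraph formed by all vertices of degree two in $H$, let $T$ be the component containing these $v_i$. Then $|T|\ge t_3+2$. If $T$ is a cycle, then $H=T$. Otherwise $T$ is a path. Exactly two edges leave it, one from each end, and they lead to vertices $v,v'$ of degree different from two. Possibly $v=v'$. Every component of $H-T$ contains $v$ or $v'$.

Suppose $H-T$ had a shortest path $u_0u_1\cdots u_{t_3}$ with $u_0=v$. Extend it by the first $t_3$ vertices $u_{-1},\dots,u_{-t_3}$ of $T$, starting at an end adjacent to $v$. The extended path is induced. Since $v$ does not have degree two, it has a third neighbour $z$. If $z\notin T$, its neighbours on the path lie among $u_0,u_1,u_2$. If $z\in T$, it is the other end of $T$, and $u_0$ is its only neighbour on the path. Either way we have a $t_3$-thorn, a contradiction. The same applies to $v'$, so $|H-T|\le2D^{t_3}$.

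If $H$ is a cycle, replace $T$ by the path obtained by deleting one vertex. In all cases, $H$ now consists of a path $T$ and boundedly many other vertices, which have no neighbours in the interior of $T$. By (4), the colours along $T$ satisfy $\omega_i=\omega_{i+N}$ whenever position $i$ is at distance at least $t_4$ from both ends. They are therefore determined by $|T|$, the first $t_4+N$ colours and the last $t_4$ colours. Again there are boundedly many possibilities for $H$.
\end{proof}

\subsection{Removing the other components: proof of Proposition~\ref{prop:small}}

There are finitely many connected coloured graphs $F$ of order at most $s$ that are not repeatable. Choose $m$ so that $mF\notin\D$ for all of them.

Let $H\in\D$ have order $n$. For each such $F$, choose a maximal family of disjoint, pairwise non-adjacent copies of $F$ in $H$. It has fewer than $m$ members. Delete every twin class of $H$ that meets, or is adjacent to, a chosen copy. For each $F$ this removes at most $ms(\Delta+1)$ classes. By maximality, the remaining graph $H'$ is tame. Lemmas~\ref{lem:tame} and~\ref{lem:asym}(a) show that there are at most $\exp(O(n^{1/2}))$ possibilities for $H'$.

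Each $H'$ arises from at most $n^{O(1)}$ graphs $H$. Indeed, there are boundedly many deleted classes, and we record their sizes, colours, and internal and mutual adjacencies. Boundedly many surviving twin classes of $H$ are adjacent to them, and we record these adjacencies too. Those surviving classes are disjoint twin sets of $H'$. Every permutation of a twin class of $H'$ is an automorphism. So the list of these sets is determined, up to an automorphism of $H'$, by their sizes and the twin classes of $H'$ containing them. These data determine $H$, and the proposition follows. \qed

\subsection{Completion of the proof}

\begin{proof}[Proof of Theorem~\ref{thm:jump}]
Suppose neither (ii) nor (iii) holds. By Lemma~\ref{lem:ladder}, the ladders in $\C$ have bounded length. By Corollary~\ref{cor:lower}, no obstruction is repeatable in any derived class of $\C$. Proposition~\ref{prop:fan} then shows that, for some $m$, no graph in $\C$ has an $m$-spread. Each class $\D_l$ of Proposition~\ref{prop:sparse} satisfies the hypotheses of Proposition~\ref{prop:small}, and (i) follows.

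Finally, (ii) gives $f_\C(n)\ge g(n)$ for every $n$. By \eqref{eq:g}, (iii) gives the same inequality for all large $n$.
\end{proof}

\begin{rmk}
The constant in (i) must depend on the class. The members of $\E_1$ whose components all have a side of size at most $m$ form a hereditary class. By Lemma~\ref{lem:asym}(b), its speed satisfies $\log f(n)\sim\pi\sqrt{2mn/3}$.
\end{rmk}

\section{Speeds beyond the jump: proof of Theorem~\ref{thm:dense}}\label{sec:dense}

Put $\lambda:=\alpha/(1-\alpha)>2$. Choose an integer $d>\lambda-2$, and let $\theta:=(\lambda-2)/d\in(0,1)$. For a parameter $\kappa>0$, the set
\[
 S:=\bigl\{\cl{(j/\kappa)^{1/\theta}}:j\ge1\bigr\}
\]
has $(1+o(1))\kappa x^\theta$ elements up to $x$. Hence
\[
 \sigma(t):=\sum_{l\in S}e^{-lt}\sim\kappa\,\Gamma(1+\theta)\,t^{-\theta}\qquad(t\to0^+).
\]

Let $\mathcal L$ be the set of nonempty binary words with at most $d+1$ ones, in which the positions of any two successive ones differ by an element of $S$. This set is closed under reversal and under taking nonempty factors. A word with $r+1$ ones is specified by its $r$ gaps and its initial and final runs of zeros. Therefore
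\[
 \sum_{\omega\in\mathcal L}e^{-|\omega|t}
 =\frac{e^{-t}}{1-e^{-t}}+\frac{e^{-t}}{(1-e^{-t})^2}\sum_{0\le r\le d}\sigma(t)^r
 \sim\bigl(\kappa\,\Gamma(1+\theta)\bigr)^dt^{-\lambda}.
\]
In a palindrome the two outer runs have equal length, so palindromes contribute only $O(t^{1-\lambda})$. Let $w_k$ be the number of coloured paths of order $k$ whose word lies in $\mathcal L$, up to isomorphism. Then
\[
 W(t)\sim at^{-\lambda},\quad\text{with }a:=\tfrac12\bigl(\kappa\,\Gamma(1+\theta)\bigr)^d.
\]

Take infinitely many disjoint copies of each of these paths. Add one vertex adjacent to exactly the vertices of colour $1$, and forget the colours. Let $f$ be the profile of the resulting graph. A subgraph containing the new vertex, with that vertex marked, is the same as a multiset of the coloured paths. A subgraph avoiding it is a disjoint union of uncoloured paths. Consequently
\[
 \frac{M_w(n-1)}n\le f(n)\le M_w(n-1)+p(n).
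\]
By Lemma~\ref{lem:asym}(b),
\[
 \log f(n)\sim\frac1\alpha\bigl(a\lambda\zeta(\lambda+1)\bigr)^{1-\alpha}n^\alpha.
\]
As $\kappa$ ranges over $(0,\infty)$, so does the coefficient of $n^\alpha$. We choose $\kappa$ to make it equal to $c$. \qed

\end{document}
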